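# The simple loop conjecture for limit groups: the sharp threshold and three-generator counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a closed surface, orientable or not. We prove that every non-injective homomorphism from $\pi_1S$ to a limit group kills a simple loop if and only if $\chi(S)\ge -2$. The case of genus two answers a question of Louder. When $\chi(S)\le -3$ we construct, for every $k$, an explicit non-injective epimorphism onto a three-generator one-relator limit group that kills no essential curve with at most $k$ self-intersections. Three generators is optimal. We also determine, for every $S$, the ranks of the free groups by which a counterexample can be approximated.

## 1. Introduction

Surfaces are connected. A *simple loop* is a homotopically nontrivial simple closed curve. For $1\neq g\in\pi_1S$, let $i(g)$ be the least number of double points of a generic closed curve in the free homotopy class of $g$. Following [L], a homomorphism from $\pi_1S$ is *non-$k$-pinching* if $i(g)>k$ for every nontrivial $g$ in its kernel. A *limit group* is a finitely generated fully residually free group. We write $F_r$ for the free group of rank $r$.

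### Previous results

Gabai [G] proved that a map between closed orientable surfaces that is not $\pi_1$-injective kills a simple loop. Delzant asked whether the same holds for maps to limit groups. The best previous result on this question is the following.

**Theorem (Louder [L, Theorem 1]).** *Let $S$ be closed and orientable of genus $g$, and let $k\geq 0$. If $g\ge3$, there is a non-injective non-$k$-pinching homomorphism from $\pi_1S$ to a limit group. If $g=2$, there is one to a limit group over the figure-eight knot group.*

For $g\ge 3$, Louder's targets need at least $2g-1$ generators. His proof uses a limiting action on a real tree and gives no bound in terms of $k$. He asked whether every non-injective map from the genus two surface group to a limit group kills a simple loop [L, Question 2]. To my knowledge this has remained open.

Calegari [C] gave related examples certified by stable commutator length, including one-relator targets with $2g-1$ generators. Non-faithful two-dimensional representations killing no simple loop were constructed by Cooper–Manning [CM], Mann [Man] and DeBlois–Gomez [DG]. The last two papers include non-orientable surfaces, but they concern $k=0$ and linear targets rather than limit groups.

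### New results

If $1\ne w\in F_r$ is not a proper power, put
$$L(r,w)=\langle F_r,\,t\mid [t,w]=1\rangle .$$
The retractions $L(r,w)\to F_r$ given by $t\mapsto w^\nu$ are injective on any given finite set once $\nu$ is large. This is a standard consequence of a lemma of Baumslag [B]; see also [CG]. In particular $L(r,w)$ is a limit group.

**Theorem A.** *Let $S$ be a closed surface, orientable or not.*

1. *If $\chi(S)\ge-2$, every non-injective homomorphism from $\pi_1S$ to a limit group kills a simple loop.*
2. *If $\chi(S)\le-3$, then for every $k\ge0$ there is a non-injective, non-$k$-pinching epimorphism from $\pi_1S$ onto a three-generator one-relator limit group $L(2,w)$. The word $w$ is explicit and has length at most $C_S\sqrt{k+1}$, where $C_S$ depends only on $S$.*
3. *If $\chi(S)<0$, every homomorphism from $\pi_1S$ to a two-generator limit group kills a simple loop.*

Part (1) answers Louder's question. Part (2) strengthens his theorem for $g\geq3$ in three ways: it lowers the number of generators from $2g-1$ to $3$, it is effective, and it includes non-orientable surfaces. By (1) and (3), both the range of surfaces and the number of generators are optimal.

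The threshold comes from a dichotomy that holds in every genus. Put $G=\pi_1S$ and $h=2-\chi(S)$. Say that normal subgroups $K_\nu$ of $G$ *converge* to $N$ if, for each $g\in G$ and all sufficiently large $\nu$, we have $g\in K_\nu\iff g\in N$. Let $\mathcal X_r(S)$ be the set of limits of kernels of epimorphisms $G\to F_r$.

The kernel of any homomorphism from $G$ to a limit group lies in some $\mathcal X_r(S)$. Indeed, it is a limit of kernels of maps to free groups, and the ranks of the images are bounded, hence constant along a subsequence. Also, $G/N$ is torsion-free for $N\in\mathcal X_r(S)$, because torsion-freeness passes to limits.

**Theorem B.** *Let $S$ be closed with $\chi(S)<0$, and let $r\ge2$.*

1. *If $2r>h$, then $\mathcal X_r(S)$ is empty.*
2. *If $2r=h$, every $N\in\mathcal X_r(S)$ is the normal closure of a finite, possibly empty, family of disjoint simple loops.*
3. *If $2r<h$, then for every $k$ there is a non-injective, non-$k$-pinching epimorphism $G\to L(r,w)$ with $|w|\le C_S\sqrt{k+1}$. Its kernel lies in $\mathcal X_r(S)$.*

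Part (1) is classical and is included for completeness.

**Corollary C.** *The limit groups that are proper quotients of the orientable genus two surface group are exactly*
$$\mathbb Z^2*\mathbb Z^2,\qquad \mathbb Z^2*\mathbb Z,\qquad F_2,\qquad \mathbb Z^d\quad(0\le d\le4).$$

The positive results rest on the observation that planarity of regular covers passes to limits. We combine it with a form of Maskit's planarity theorem [Mas], which we prove below. In the counterexamples, every nontrivial element of the kernel is forced to wind many times around one fixed non-simple curve. The passage from a subsurface to the closed surface, through a commutator of two boundary loops, adapts an idea from [L].

## 2. The positive results

For $N\trianglelefteq G$, let $S_N\to S$ be the corresponding regular cover. Call a surface *planar* if each of its compact subsets embeds in the sphere. The first lemma is the classical dual graph argument.

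**Lemma 2.1.** *Let $S$ be closed and let $\varphi\colon G\to F_r$ be onto, with $r\ge1$. Then $\varphi$ kills a simple loop, and $2r\le h$. If $2r=h$, then $S_{\ker\varphi}$ is planar.*

*Proof.* Represent $\varphi$ by a map from $S$ to a rose, transverse to the midpoints of the edges. The preimage of the midpoints is a finite family of disjoint two-sided simple closed curves. Let $\Delta$ be its dual graph. The complement of the midpoints in the rose is contractible, so $\varphi$ factors as
$$G\twoheadrightarrow\pi_1\Delta\twoheadrightarrow F_r .$$
Hence $\rho:=\operatorname{rank}\pi_1\Delta\ge r$.

Cut $S$ along the $\rho$ curves corresponding to the edges outside a maximal tree of $\Delta$. The result is a connected surface $P$ with $2\rho$ boundary circles and $\chi(P)=2-h$. These curves are non-separating, hence essential, and $\varphi$ kills them. Capping $P$ with discs gives $2-h+2\rho\le2$, so $2r\le2\rho\le h$.

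If $2r=h$, then $\rho=r$ and $P$ is a sphere with holes. Free groups of finite rank are Hopfian, so $\pi_1\Delta\to F_r$ is an isomorphism. Thus $S_{\ker\varphi}$ consists of copies of $P$ glued along boundary circles in the pattern of a tree. The union over any finite subtree is a sphere with holes. ∎

In the next two lemmas $S=\mathbb H^2/G$ is a closed hyperbolic surface, possibly non-orientable.

**Lemma 2.2.** *If $K_\nu\to N$ and every $S_{K_\nu}$ is planar, then $S_N$ is planar.*

*Proof.* A compact subset of $S_N=\mathbb H^2/N$ lies in the image of a closed disc $B\subset\mathbb H^2$. Only finitely many $g\in G$ satisfy $gB\cap B\ne\emptyset$. So for large $\nu$, the groups $N$ and $K_\nu$ induce the same equivalence relation on $B$. The images of $B$ in $S_N$ and in $S_{K_\nu}$ are then homeomorphic, and the latter embeds in the sphere. ∎

**Lemma 2.3** (cf. [Mas]). *If $S_N$ is planar and $G/N$ is torsion-free, then $N$ is the normal closure of a finite family of disjoint simple closed geodesics.*

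*Proof.* The *length* of $g\in G$ means its translation length. Call $g\in N\setminus\{1\}$ *indecomposable* if it is not a product of strictly shorter elements of $N$. There are finitely many lengths below any given bound, so by induction the indecomposable elements generate $N$. Let $\mathcal C$ be the set of closed geodesics in $S_N$ that represent them. It is invariant under the deck group.

Every member of $\mathcal C$ is embedded, since otherwise it would be a concatenation of two shorter loops in $S_N$.

Suppose that $\gamma,\delta\in\mathcal C$ have different images and meet. They cross transversally, so by planarity they meet in at least two points $p\neq q$. These points divide $\gamma$ into arcs $\gamma_1,\gamma_2$ and $\delta$ into arcs $\delta_1,\delta_2$, all oriented from $p$ to $q$. After renaming, $\delta_1$ is a shortest one of these four arcs. Then
$$\gamma_1\gamma_2^{-1}\simeq(\gamma_1\delta_1^{-1})(\delta_1\gamma_2^{-1}).$$
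Each loop on the right is no longer than $\gamma$ and has a corner. Each is therefore freely homotopic to a loop strictly shorter than $\gamma$. This contradicts indecomposability.

So the lifts of $\mathcal C$ to $\mathbb H^2$ form a $G$-invariant family of disjoint lines. They project to disjoint simple closed geodesics in $S$, necessarily finite in number. Each of these geodesics has a nonzero power in $N$, and hence lies in $N$ because $G/N$ is torsion-free. Every indecomposable element is conjugate to a power of one of them. ∎

**Proof of Theorem B(1) and B(2).** Part (1) follows from Lemma 2.1. For (2), the surface $S_N$ is planar by Lemmas 2.1 and 2.2, and Lemma 2.3 applies. ∎

**Proof of Theorem A(1).** Let $N\ne1$ be the kernel, and choose $r$ with $N\in\mathcal X_r(S)$.

Suppose first that $\chi(S)\in\{-1,-2\}$, so that $2r\le h\le4$. If $r=2$, then $h=4$, and $N$ contains a simple loop by Theorem B(2). If $r\le1$, then $G/N$ is abelian. Every closed surface with $\chi<0$ contains a one-holed torus with essential boundary. That boundary is a commutator, so it lies in $N$.

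The four remaining surfaces are handled directly.

- For the sphere there is nothing to prove.
- For the projective plane, $N=G$ contains the one-sided simple loop.
- For the torus, $G/N$ is torsion-free, so $N$ contains a primitive vector.
- For the Klein bottle, $G=\langle a,b\mid bab^{-1}=a^{-1}\rangle$. No nontrivial element of a free group is conjugate to its inverse, so the simple loop $a$ lies in $N$. ∎

**Proof of Theorem A(3).** A non-abelian two-generator limit group maps onto $F_2$, so it is isomorphic to $F_2$ by the Hopf property. The image of our homomorphism is therefore abelian or free. In the first case use the one-holed torus above. In the second use Lemma 2.1. ∎

**Proof of Corollary C.** An abelian limit quotient is free abelian of rank at most $4$. A non-abelian proper limit quotient has kernel in $\mathcal X_2(S)$, so it is obtained by killing a nonempty family of disjoint simple loops. By van Kampen's theorem, it is the free product of a free group $F_\rho$ and the fundamental groups of the closed surfaces obtained by surgery on these loops. The genera of these surfaces sum to $2-\rho$. None has genus two, since the loops are essential. This leaves the three non-abelian groups listed. Conversely, every listed group is a limit group and a proper quotient of $G$. ∎

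## 3. Forcing self-intersections

### 3.1. A map of free groups

Fix $r\ge2$, and let $F=F_r$ have basis $u,b_1,\dots,b_{r-1}$. Let $H$ be the free group on symbols $b_{l,i}$, where $1\le l\le r-1$ and $i\in\mathbb Z$. Put $E=\langle u\rangle*H$. For $n\ge1$ define
$$q_n\colon E\to F,\qquad u\mapsto u,\qquad b_{l,i}\mapsto u^{ni}\,b_l\,u^{-ni}.$$
Let $\sigma$ be the automorphism of $E$ that fixes $u$ and sends $b_{l,i}$ to $b_{l,i+1}$. Then
$$q_n(\sigma g)=u^n\,q_n(g)\,u^{-n}.\tag{1}$$

For $g\in E$, let $\|g\|$ be the largest $e\geq 0$ such that $u^{e}$ or $u^{-e}$ is a subword of the reduced word for $g$. Clearly
$$\|g^{-1}\|=\|g\|,\qquad \|gg'\|\le\|g\|+\|g'\|.\tag{2}$$

**Lemma 3.1.** *If $1\ne g\in\ker q_n$, then $\|g\|\ge n$.*

*Proof.* Suppose $g\ne1$ and $\|g\|<n$. If $g$ is a power of $u$, then $q_n(g)\ne1$. Otherwise write its reduced word as
$$u^{e_0}\beta_1u^{e_1}\cdots\beta_pu^{e_p},\qquad \beta_\nu=b_{l_\nu,i_\nu}^{\pm1},\qquad |e_\nu|<n .$$
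Applying $q_n$ replaces $\beta_\nu$ by $b_{l_\nu}^{\pm1}$. For $0<\nu<p$ it replaces $e_\nu$ by $e_\nu+n(i_{\nu+1}-i_\nu)$. This exponent vanishes only if $e_\nu=0$ and $i_\nu=i_{\nu+1}$. In that case the two adjacent letters do not cancel, because $\beta_\nu\beta_{\nu+1}\ne1$. So the resulting word is reduced and nonempty. ∎

### 3.2. Band surfaces

A *band surface* $\Sigma$ is a disc with oriented bands attached, possibly twisted, indexed by a finite set $X$. Its fundamental group is the free group $F(X)$. The letter $z\in X$ leaves the disc at the end $z^-$ of its band and returns at the end $z^+$. The letter $z^{-1}$ does the opposite. The boundary circles of $\Sigma$ spell cyclic *boundary words*, in which each letter occurs twice in total, counting both signs.

Conversely, take cyclically reduced words in which each letter occurs twice in total. For each pair of cyclically consecutive letters, join the end at which the first arrives to the end from which the second leaves. Call such a join a *corner*. Suppose the corners form a single cycle through all $2|X|$ ends, and attach bands to a disc in this cyclic order. The two occurrences of a letter $z$ match the two corners at $z^-$ with the two corners at $z^+$. Exactly one of the two choices for the band $z$, twisted or untwisted, realizes this matching. We obtain a band surface with the prescribed boundary words.

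**Definition.** A *model* consists of a band surface $\Sigma$ with two distinguished letters $x,y\in X$, a homomorphism $\iota\colon F(X)\to E$, and a connected cover $Y\to\Sigma$ of degree one or two. Writing $J=\pi_1Y\trianglelefteq F(X)$, we require:

- **(M1)** The ends $y^-,y^+,x^+,x^-$ occur in this cyclic order, not necessarily consecutively.
- **(M2)** $\iota(yx)=u$, and $\iota$ embeds $F(X\setminus\{y\})$ in $H$.
- **(M3)** $x\in J$.

Since $F(X)=\langle yx\rangle*F(X\setminus\{y\})$, condition (M2) shows that $\iota$ preserves free product normal forms. In particular $\iota$ is injective. Moreover $\|\iota(y)\|=1$, while $\|\iota(z)\|=0$ for every other letter $z$. So by (2),
$$\|\iota(d)\|\le2\quad\text{for every cyclic permutation $d$ of a boundary word.}\tag{3}$$

Give $\Sigma$ a hyperbolic metric in which every boundary circle is a geodesic of length one, and lift it to $Y$. Straighten the co-cores of the bands to disjoint geodesic arcs perpendicular to $\partial\Sigma$. They cut $\Sigma$ into a convex right-angled polygon $D$. Its sides alternate between boundary arcs and copies of co-cores, and we label the latter by the ends $z^\pm$.

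The *cutting word* of a geodesic segment in $Y$ records, with signs, the co-cores that the interior of its projection crosses transversally. It is a reduced word in $X$. A *self-crossing* of a geodesic is an unordered pair of distinct parameter values at which it meets itself transversally.

**Lemma 3.2.** *Let $\alpha$ be a geodesic segment in $Y$ with cutting word $v$. If $\|\iota(v)\|\ge m+1$, then the interior of $\alpha$ has at least $m^2/2$ self-crossings.*

*Proof.* After reversing $\alpha$ if necessary, the normal form of $v$ in $\langle yx\rangle*F(X\setminus\{y\})$ has a syllable $(yx)^e$ with $e\ge m+1$.

Write out this normal form as a word in $X$. Two successive occurrences of $y^{\pm1}$ with opposite signs are separated by a word representing $v'$ or $xv'x^{-1}$, where $v'$ is a nontrivial syllable. Thus no letter $y^{\pm 1}$ cancels under free reduction, and $v$ contains the subword $(yx)^my$.

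Each of the $m$ letters $x$ in this subword determines two chords of $D$ traversed by $\alpha$. The chord just before it runs from side $y^+$ to side $x^-$. The chord just after it runs from side $x^+$ to side $y^-$.

The surface $Y$ consists of one or two copies of $D$. By (M3), the two chords determined by a letter $x$ lie in the same copy. Suppose the copies receive $m_1$ and $m_2$ such pairs, where $m_1+m_2=m$.

By (M1), the pairs of sides $\{y^+,x^-\}$ and $\{x^+,y^-\}$ are interleaved. So within one copy of $D$, every chord of the first kind crosses every chord of the second kind. Distinct pairs of chords give distinct pairs of parameter values. We obtain at least $m_1^2+m_2^2\ge m^2/2$ self-crossings. ∎

We also need the following standard fact.

**Lemma 3.3.** *Let $S$ be a compact hyperbolic surface with geodesic, possibly empty, boundary. Let $g\in G=\pi_1S$ be represented by a nonzero power of a primitive closed geodesic $\gamma$. Then $i(g)$ is at least the number of self-crossings of $\gamma$.*

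*Proof.* Self-crossings of $\gamma$ correspond bijectively to $G$-orbits of unordered pairs of crossing translates of the axis of $g$. Let $\eta$ be a generic curve representing $g$. Each translate of the axis lies at bounded distance from a bi-infinite lift of $\eta$. The lifts belonging to two crossing translates must meet, and a meeting point projects to a double point of $\eta$. Exactly two strands pass through that double point, so it determines the orbit of the pair. ∎

### 3.3. Closing up

**Proposition 3.4.** *Take a model and an integer $m\ge1$. Put $n=4m+12$ and $\psi=q_n\circ\iota\colon F(X)\to F$. Assume:*

- **(M4)** *$Y$ has exactly two boundary circles, each of degree one over a boundary circle of $\Sigma$. The closed surface $S$ is obtained by gluing them together.*
- **(M5)** *For elements $d_1,d_2\in J$ representing these circles, with orientations matched by the gluing, $\psi(d_1)$ and $\psi(d_2)$ are nontrivial and conjugate in $F$.*
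- **(M6)** *$\psi(J)=F$.*

*Let $w$ generate the centralizer of $\psi(d_1)$ in $F$. Then $\psi|_J$ extends to an epimorphism $f\colon\pi_1S\to L(r,w)$ such that $i(g)\ge m^2/2$ for every nontrivial $g\in\ker f$.*

*Proof.* Write $L=L(r,w)$ and
$$G=\pi_1S=\langle J,\theta\mid\theta d_2\theta^{-1}=d_1\rangle .$$
Choose $\kappa\in F$ with $\kappa\psi(d_2)\kappa^{-1}=\psi(d_1)$. Set $f|_J=\psi|_J$ and $f(\theta)=t\kappa$. This defines a homomorphism because $t$ commutes with $\psi(d_1)\in\langle w\rangle$. It is onto by (M6).

We may take the gluing to be an isometry. Then $S$ is hyperbolic, and $\partial Y$ becomes a simple closed geodesic $c$.

Let $1\ne g\in\ker f$. Since $L$ is torsion-free, the primitive root of $g$ also lies in $\ker f$. By Lemma 3.3 we may therefore assume that $g$ is primitive, and it suffices to find $m^2/2$ self-crossings on its closed geodesic $\gamma$. By (M5), $\gamma\ne c$.

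*Case 1: $\gamma$ is disjoint from $c$.* Let $v$ be the cutting word of one period of $\gamma$, starting away from the co-cores. In $F(X)$ the word $v$ is conjugate to an element of $J$ representing $\gamma$. Hence $v\ne1$ and $\psi(v)=1$. Lemma 3.1 gives $\|\iota(v)\|\ge n\ge m+1$, and Lemma 3.2 applies.

*Case 2: $\gamma$ crosses $c$.* Let $T$ be the tree dual to the lifts of $c$ in $\mathbb H^2$. Its vertex set is $G/J$ and its edge set is $G/\langle d_1\rangle$. The edge $a\langle d_1\rangle$ joins $aJ$ to $a\theta J$.

Let $T'$ be the Bass–Serre tree of the HNN extension $L$. Its vertex set is $L/F$ and its edge set is $L/\langle w\rangle$. The edge $a\langle w\rangle$ joins $aF$ to $atF$. Since $f(\theta)F=tF$, the assignments
$$aJ\mapsto f(a)F,\qquad a\langle d_1\rangle\mapsto f(a)\langle w\rangle$$
define an $f$-equivariant map $T\to T'$ that sends edges to edges.

The element $g$ translates along an axis in $T$, and $f(g)=1$. So one period of this axis maps to a closed edge path of positive length in the tree $T'$. Such a path backtracks. Hence two consecutive edges of the axis have the same image. After conjugating $g$, their common vertex is $J$.

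These two edges are distinct boundary lines $\ell,\ell'$ of the corresponding copy of $\widetilde Y=\widetilde\Sigma$ in $\mathbb H^2$. The axis of $g$ in $\mathbb H^2$ crosses this copy in a segment from $\ell$ to $\ell'$. That segment projects to one of the arcs into which $c$ cuts $\gamma$. Call this arc $\alpha$, and let $v$ be its cutting word.

The space $\widetilde\Sigma$ is tiled by the $F(X)$-translates of $D$. For some $a\in F(X)$, the segment starts in the tile $aD$ and ends in the tile $avD$. These tiles have sides on $\ell$ and $\ell'$ respectively. The stabilizers of $\ell$ and $\ell'$ in $F(X)$ are therefore generated by
$$a\,d\,a^{-1}\qquad\text{and}\qquad av\,d'\,v^{-1}a^{-1},$$
where $d$ and $d'$ are cyclic permutations of boundary words of $\Sigma$. Both elements lie in $J$, by (M4).

These two elements do not commute, because they have different axes. Their images under $f$ do commute, because they fix a common edge of $T'$ and edge stabilizers in $T'$ are cyclic. Hence $[d,vd'v^{-1}]$ is a nontrivial element of $\ker\psi$. By Lemma 3.1, (2) and (3),
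$$4m+12=n\le\big\|\iota([d,vd'v^{-1}])\big\|\le4\|\iota(v)\|+2\|\iota(d)\|+2\|\iota(d')\|\le4\|\iota(v)\|+8 .$$
So $\|\iota(v)\|\ge m+1$. By Lemma 3.2 the arc $\alpha$, and hence $\gamma$, has at least $m^2/2$ self-crossings. ∎

## 4. The counterexamples

Let $S$ be closed and suppose $4\le2r<h$. Write $h=5+2j$ or $h=6+2j$, with $j\ge0$. In both cases $j\ge r-2$. We construct a model satisfying (M4)–(M6) for $S$ and for every $n$.

Put $a_i=b_{1,i}$. For $1\le i\le j$, put
$$c_i=\begin{cases}b_{i+1,0}&\text{if } i\le r-2,\\ a_{2i}&\text{if } i>r-2.\end{cases}$$
We use two properties of these elements.

- **(a)** The elements $a_{-1},a_0,a_1,c_1,\sigma c_1,\dots,c_j,\sigma c_j$ are distinct members of the basis of $H$.
- **(b)** The images under $q_n$ of $u,a_0,c_1,\dots,c_j$ generate $F$.

### 4.1. Odd Euler characteristic: $h=5+2j$

Let $X=\{x,y,s,z,p_1,\dots,p_j,\bar p_1,\dots,\bar p_j\}$, where the $\bar p_i$ are new letters. Take the boundary words
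$$d_1=y\,s\,x\,s^{-1}\,p_1^2\cdots p_j^2,\qquad d_2=y\,x^{-1}z^2\,\bar p_1^{\,2}\cdots\bar p_j^{\,2}.$$
Each letter occurs twice, and the corners form the single cycle
$$y^-,\ \ p_j^+,p_j^-,\dots,p_1^+,p_1^-,\ \ s^-,\ y^+,\ x^+,\ s^+,\ x^-,\ z^-,\ z^+,\ \ \bar p_1^{\,-},\bar p_1^{\,+},\dots,\bar p_j^{\,-},\bar p_j^{\,+}.$$
We obtain a band surface $\Sigma$ satisfying (M1), with two boundary circles and $\chi(\Sigma)=-3-2j$.

Take $Y=\Sigma$, so that (M3) holds. Gluing $d_1$ to $d_2$ gives a closed surface of Euler characteristic $2-h$. This number is odd, so it determines the surface, which must be $S$. Thus (M4) holds.

Define $\iota$ by
$$x\mapsto a_0,\quad y\mapsto ua_0^{-1},\quad s\mapsto a_0a_1^{-2},\quad z\mapsto a_{-1}a_0a_{-1}^{-1},\quad p_i\mapsto\sigma c_i,\quad\bar p_i\mapsto c_i .$$
The basis $x,\ s^{-1}x,\ z$ of $F(x,s,z)$ maps to $a_0,\ a_1^2,\ a_{-1}a_0a_{-1}^{-1}$. These three elements freely generate a subgroup of $\langle a_{-1},a_0,a_1\rangle$. Together with (a), this gives (M2). Property (b) gives (M6).

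Finally,
$$\begin{aligned}
\iota(d_1)&=u\,a_1^{-2}\,a_0\,a_1^{2}\,a_0^{-1}\,(\sigma c_1)^2\cdots(\sigma c_j)^2,\\
\iota(d_2)&=u\,a_0^{-2}\,a_{-1}\,a_0^{2}\,a_{-1}^{-1}\,c_1^2\cdots c_j^2 .
\end{aligned}$$
So $\iota(d_1)=\sigma\iota(d_2)$. By (1), $\psi(d_1)$ and $\psi(d_2)$ are conjugate. They are nontrivial because their exponent sum in $u$ is $1$. This proves (M5).

### 4.2. Even Euler characteristic: $h=6+2j$

Let $X=\{x,y,z,p_1,\dots,p_j\}$, and take the single boundary word
$$d=y^2\,z\,x^{-1}z^{-1}x^{-1}\,p_1^2\cdots p_j^2 .$$
The corners form the single cycle
$$y^-,\ y^+,\ z^-,\ x^+,\ z^+,\ x^-,\ \ p_1^-,p_1^+,\dots,p_j^-,p_j^+ .$$
We obtain a band surface $\Sigma$ satisfying (M1), with one boundary circle and $\chi(\Sigma)=-2-j$.

A band is twisted exactly when the boundary, after running along it, reverses its direction of travel around the disc. Comparing $d$ with the displayed cycle shows that $x$ is untwisted and all the other bands are twisted.

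Define $\varepsilon\colon F(X)\to\mathbb Z/2$ as follows.

- If $S$ is orientable, $\varepsilon$ is the orientation character of $\Sigma$.
- If $S$ is non-orientable, $\varepsilon(z)=1$ and $\varepsilon$ vanishes on the other letters.

In both cases $\varepsilon(x)=0$ and $\varepsilon(z)=1$. Let $Y$ be the double cover with $J=\ker\varepsilon$. Then (M3) holds. Since $\varepsilon(d)=0$, the surface $Y$ has two boundary circles, each of degree one over $\partial\Sigma$. Glue them by the deck involution. The resulting closed surface has Euler characteristic $-4-2j=2-h$.

In the first case $Y$ is orientable and the deck involution reverses orientation, so the glued surface is orientable. In the second case the one-sided loop $y$ lifts to $Y$, so the glued surface is non-orientable. In either case it is $S$, and (M4) holds.

We may take $d_1=d$, and $d_2$ is conjugate to $d$ in $F(X)$. Define $\iota$ by
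$$x\mapsto a_0,\qquad y\mapsto ua_0^{-1},\qquad z\mapsto a_1,\qquad p_i\mapsto c_i .$$
Property (a) gives (M2). The exponent sum of $u$ in $\psi(d)$ is $2$, which gives (M5).

By (b), $\psi(F(X))=F$. The element
$$z^{-1}(yx)^n\,x\,(yx)^{-n}$$
lies in $\ker\psi$ but not in the index two subgroup $J$. Hence $F(X)=J\cdot\ker\psi$, and $\psi(J)=F$. This proves (M6).

### 4.3. Proof of Theorems B(3) and A(2)

Given $k$, put $m=\lfloor\sqrt{2k}\rfloor+1$, so that
$$n=4\lfloor\sqrt{2k}\rfloor+16\qquad\text{and}\qquad m^2/2>k .$$
Apply Proposition 3.4 to the model from §4.1 or §4.2. We obtain a non-$k$-pinching epimorphism $f\colon G\to L(r,w)$.

The subgroup $J\le G$ is free of rank $1-\chi(Y)=h-1>r$, and $f(J)=F_r$. So $f$ is not injective.

The compositions of $f$ with the retractions $t\mapsto w^\nu$ are epimorphisms $G\to F_r$, and their kernels converge to $\ker f$. So $\ker f\in\mathcal X_r(S)$.

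The word $\iota(d_1)$ does not depend on $n$, so the length of $\psi(d_1)$ is at most a constant times $n$. The constant can be chosen to depend only on $S$, since there are finitely many possible values of $r$. As $w$ is a root of $\psi(d_1)$, we get $|w|\le C_S\sqrt{k+1}$. This proves Theorem B(3).

Theorem A(2) is the case $r=2$, because $\chi(S)\le-3$ means $h\ge5$. ∎

**Example.** Let $n=4\lfloor\sqrt{2k}\rfloor+16$. In the two smallest cases the target is $\langle u,b,t\mid[t,w]\rangle$ with the following words. For the orientable surface of genus three,
$$w=(ub^{-1})^2\,u^nbu^{-n}\,b^{-1}\,u^nb^{-1}u^{-n}\,b^{-1}.$$
For the connected sum of five projective planes,
$$w=u^{n+1}b^{-2}u^{-n}\,b\,u^nb^2u^{-n}\,b^{-1}.$$

**Remark.** Every limit group has a faithful representation in $SL(2,\mathbb C)$ in which all nontrivial elements are loxodromic; see the final section of [L]. Theorem A(2) therefore gives non-faithful, non-$k$-pinching, all-loxodromic representations of $\pi_1S$ for every closed surface with $\chi(S)\le-3$. This extends [L, Corollary 2] to the non-orientable surfaces in that range.
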